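\documentclass[letterpaper]{article}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\bbC}{\mathbb C}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\one}{\mathbf 1}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}

\theoremstyle{definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\title{Superquadratically Many Triangles in $K_{1,2,2}$-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
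How many triangles can an $n$-vertex graph have if no neighborhood contains a cycle of length four?
Mubayi and Mukherjee showed that the answer is $\Omega(n^2)$ and $o(n^{5/2})$, which left open whether it is quadratic.
We prove that it is not, by constructing such graphs with $n^{2+1/1200}$ triangles.
We also determine the exponent in the corresponding problem for hypergraphs of uniformity at least four:
for $r>k\ge 4$, the maximum number of $r$-cliques in a $k$-graph with no $K^{(k)}_r(1,\ldots,1,2,2)$ is $n^{r-1/2-o(1)}$.
\end{abstract}
\begin{center}{\small\textbf{Keywords:} Generalized Tur\'an problem, suspensions, intersecting codes, Behrend's construction.}\end{center}

\section{Introduction}

A $k$-graph is a family of $k$-element subsets, called edges, of a vertex set.
We write $|H|$ for the number of edges of a $k$-graph $H$, and $K_r^{(k)}$ for the complete $k$-graph on $r$ vertices.
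Given $k$-graphs $T$ and $F$, let $\ex(n,T,F)$ be the largest number of copies of $T$ in a $k$-graph on $n$ vertices that contains no copy of $F$.
When $T$ is a single edge, this is the Tur\'an number $\ex_k(n,F)$.
The systematic study of $\ex(n,T,F)$ for graphs began with Alon and Shikhelman~\cite{AS}.

The first case beyond edges is $T=K_3$.
If $\chi(F)\ge 4$, complete tripartite graphs show that $\ex(n,K_3,F)=\Theta(n^3)$.
If $\chi(F)\le 3$, then $\ex(n,K_3,F)=O(n^{3-\varepsilon})$ for some $\varepsilon>0$ (see~\cite{AS}), and the problem is to find the exponent.
Every such $F$ lies in a complete tripartite graph $K_{a,b,c}$, so these graphs play the role that $K_{s,t}$ plays in the classical theory.

The book $K_{1,1,2}$ gives the problem of Ruzsa and Szemer\'edi~\cite{RS}, who showed that $\ex(n,K_3,K_{1,1,2})$ is $o(n^2)$ and at least $n^{2-o(1)}$.
The exponent is $2$ for all larger books $K_{1,1,c}$ as well.
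The smallest remaining case is the wheel $K_{1,2,2}$, and it is the main subject of this paper.
We discuss graphs first and hypergraphs afterwards.

\subsection{Graphs}

Joining a new vertex to every vertex of a graph $G$ produces its suspension $\widehat G$.
Thus $K_{1,2,2}=\widehat C_4$, and a graph is $K_{1,2,2}$-free exactly when each neighborhood induces a $C_4$-free graph.
Mubayi and Mukherjee~\cite{MM} studied $\ex(n,K_3,\widehat G)$ for bipartite $G$.
They proved that
\begin{equation}
\label{eq:MM}
\ex(n,K_3,K_{1,2,2})=\Omega(n^2)\quad\mbox{and}\quad \ex(n,K_3,K_{1,2,2})=o(n^{5/2}),
\end{equation}
and raised the problem of narrowing this gap.
Their upper bound was extended to all complete multipartite graphs by Balogh, Jiang and Luo~\cite{BJL}, and to hypergraphs by Basu, R\"odl and Zhao~\cite{BRZ}.
As far as we know, no lower bound growing faster than $n^2$ has been found.

The difficulty is that one cannot choose the triangles of a graph independently.
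There are $3$-graphs with $\Theta(n^{5/2})$ edges and no $C_4$ in any link~\cite{Mub}, but the pairs that they cover span many further triangles.
Our main result shows that the quadratic bound can nevertheless be beaten by a power of $n$.

\begin{thm}
\label{thm:main}
For all sufficiently large $n$,
\[
\ex(n,K_3,K_{1,2,2})\ge n^{2+\frac1{1200}}.
\]
\end{thm}

In a $K_{1,1,c}$-free graph every edge lies in fewer than $c$ triangles, and every other complete tripartite graph contains $K_{1,2,2}$.
So Theorem~\ref{thm:main} decides which complete tripartite graphs force a quadratic bound.

\begin{cor}
\label{cor:dichotomy}
For $1\le a\le b\le c$, we have $\ex(n,K_3,K_{a,b,c})\le n^{2+o(1)}$ if and only if $a=b=1$.
\end{cor}

We do not determine the exponent of $\ex(n,K_3,K_{1,2,2})$, and Theorem~\ref{thm:main} is still far from the upper bound in (\ref{eq:MM}); see Problem~\ref{prob:exponent}.

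\begin{rmk}
Our construction for Theorem~\ref{thm:main} resembles Mukherjee's construction~\cite{Muk} of $3$-partite $3$-graphs whose links have no short cycles.
These are defined by cyclically symmetric equations such as
\[
a_{11}+b_{11}+c_{11}+a_1b_1+b_1c_1+c_1a_1=0,
\]
in which no term involves all three vertices, and symmetries reduce the study of all links to that of one or two graphs.
We use an equation of the same shape, and observe that its terms can be handed to the three bipartite graphs of a tripartite graph.
To make this affordable, we arrange that the equation has few possible values for each term and holds only at the minimum of a positive definite form.
This use of convexity goes back to Behrend~\cite{Beh}, and graphs on vectors with prescribed distances or inner products were used in related problems by Fox and Loh~\cite{FL}, Alon, Moitra and Sudakov~\cite{AMS}, and Gowers and Janzer~\cite{GJ}.
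The new feature is that the minimum is attained on an exponentially large Sidon set, so that a typical edge lies in polynomially many triangles.
\end{rmk}

\subsection{Hypergraphs}

Let $G$ be a graph without isolated vertices and let $r\ge3$.
Add a fixed set of $r-2$ new vertices to every edge of $G$, and call the resulting $r$-graph $\widetilde G_r$.
For $r=3$ this is the hypergraph suspension of~\cite{Muk}.
The $k$-shadow $\partial_kH$ of an $r$-graph $H$ consists of all $k$-sets that lie in an edge of $H$.
For example, $\partial_2\widetilde G_3=\widehat G$.
If $G=K_{s,t}$, then $\partial_k\widetilde G_r$ is the complete $r$-partite $k$-graph $K_r^{(k)}(1,\ldots,1,s,t)$.

The link of an $(r-2)$-set $U$ in an $r$-graph $H$ is the graph of all pairs $e$ with $U\cup e\in H$.
The $r$-cliques of a $\partial_k\widetilde G_r$-free $k$-graph form an $r$-graph in which every such link is $G$-free.
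Therefore
\begin{equation}
\label{eq:upper}
\ex(n,K_r^{(k)},\partial_k\widetilde G_r)\le n^{r-2}\,\ex_2(n,G).
\end{equation}
Recall that $\ex_2(n,K_{s,t})=O(n^{2-1/s})$ by K\H ov\'ari, S\'os and Tur\'an~\cite{KST}, and $\ex_2(n,C_{2\ell})=O(n^{1+1/\ell})$ by Bondy and Simonovits~\cite{BS}.
For $k=r-1$ and $G=K_{s,t}$ with $s\le t$, the theorem of Basu, R\"odl and Zhao~\cite{BRZ} improves the resulting bound to $o(n^{r-1/s})$.
We show that, for $k\ge4$, the exponent in (\ref{eq:upper}) is correct in the classical cases.

\begin{thm}
\label{thm:hyper}
Fix $r>k\ge4$. Let $G$ be $C_4$, $C_6$, $C_{10}$, or $K_{s,t}$ with $s\ge2$ and $t>(s-1)!$. Then
\[
\ex(n,K_r^{(k)},\partial_k\widetilde G_r)\ge e^{-O(\sqrt{\log n})}\,n^{r-2}\,\ex_2(n,G).
\]
In particular, $\ex\big(n,K_r^{(k)},K_r^{(k)}(1,\ldots,1,s,t)\big)=n^{r-1/s-o(1)}$ for these $s$ and $t$.
\end{thm}

\medskip
The rest of the paper has two parts.
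In Section 2 we build $3$-graphs with $C_4$-free links from ternary codes, count their vertices and edges, and convert them into graphs, which proves Theorem~\ref{thm:main}.
Section 3 contains the proof of Theorem~\ref{thm:hyper}.
Logarithms are natural unless a base is shown.

\section{A lower bound on $\ex(n,K_3,K_{1,2,2})$}

In this section we prove Theorem~\ref{thm:main}.
We begin with the code and the lattice on which the construction rests.

A linear code $\cC\subseteq\bbF_3^m$ is \emph{intersecting} if the supports of any two nonzero codewords meet.
The next lemma is the ternary case of the standard probabilistic bound for such codes; see~\cite{CL} for the binary case.
Throughout, $\rho=3/\sqrt5$.

\begin{lemma}
\label{lem:code}
For every $m\ge1$ there is an intersecting code $\cC\subseteq\bbF_3^m$ with $\rho^m/3\le|\cC|\le\rho^m$.
\end{lemma}

\begin{proof}
Let $h=\lceil \frac m2\log_35\rceil\le m$, and choose an $h\times m$ matrix over $\bbF_3$ uniformly at random.
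There are fewer than $5^m$ ordered pairs of nonzero vectors with disjoint supports.
The two vectors of such a pair are linearly independent, so they both lie in the kernel with probability $3^{-2h}\le5^{-m}$.
Hence some matrix has no such pair in its kernel.
Take $\cC$ to be an $(m-h)$-dimensional subspace of that kernel.
\end{proof}

Fix such a code $\cC$.
Let $\omega=e^{2\pi i/3}$, and let $\cE=\bbZ[\omega]$ be the ring of Eisenstein integers.
We give $\bbC^m$ the usual Hermitian inner product, norm and Lebesgue measure, and put $\one=(1,\ldots,1)$.
The planar lattice $3\cE$ has covolume
\[
A=\frac{9\sqrt3}{2}.
\]
The following lattice is a scaled copy of the one given by Construction A over $\cE$ (see~\cite[Chapter 7]{CS}).

\begin{defn}[The lattice $\Lambda$ and the set $S$]
Let
\[
\Lambda=\{(\omega-1)u+3v:\ u\in\bbZ^m,\ (u\bmod 3)\in\cC,\ v\in\cE^m\}.
\]
For $c\in\cC$ write $\omega^c=(\omega^{c_1},\ldots,\omega^{c_m})$, and let $S=\{\omega^c:c\in\cC\}$.
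\end{defn}

The element $\omega-1$ has order $3$ in the additive group $\cE/3\cE$.
Hence $\Lambda$ contains $(3\cE)^m$ with index $|\cC|$, and its covolume is $A^m/|\cC|$.
Since $(\omega-1)^2=-3\omega$, we have $\omega^j\equiv1+j(\omega-1)\pmod{3\cE}$.
This gives the partition
\begin{equation}
\label{eq:cosets}
\one+\Lambda=\bigsqcup_{c\in\cC}\big(\omega^c+(3\cE)^m\big).
\end{equation}
We need two facts: $S$ is the set of shortest vectors in this coset, and $S$ is a Sidon set.

\begin{prop}
\label{prop:S}\hfill

(a) Every $s\in S$ lies in $\one+\Lambda$ and has $\|s\|^2=m$. Every other $w\in\one+\Lambda$ has $\|w\|^2\ge m+3$.

(b) If $s_1,s_2,s_3,s_4\in S$ and $s_1+s_4=s_2+s_3$, then $s_1=s_2$ or $s_1=s_3$.
\end{prop}

\begin{proof}
The first sentence of (a) is clear from (\ref{eq:cosets}).
For the second, write $w=\omega^c+3v$ with $c\in\cC$ and $0\neq v\in\cE^m$.
If $v_i=0$ then $|w_i|=1$, and if $v_i\ne0$ then $|w_i|\ge3|v_i|-1\ge2$.
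The latter happens at least once, so $\|w\|^2\ge m+3$.

For (b), note that the six unordered pairs from $\{1,\omega,\omega^2\}$, with repetition allowed, have the distinct sums $2,2\omega,2\omega^2,-1,-\omega,-\omega^2$.
So in each coordinate, $s_1$ agrees with $s_2$ or with $s_3$.
Writing $s_1=\omega^c$, $s_2=\omega^{c'}$ and $s_3=\omega^{c''}$, we see that the codewords $c'-c$ and $c''-c$ have disjoint supports.
As $\cC$ is intersecting, one of them is zero.
\end{proof}

\subsection{The 3-graphs $H_m(\alpha,\beta)$}

Let $R=250$, and let $\cB=\{x\in\bbC^m:\|x\|^2\le Rm\}$.
For $x,y\in\bbC^m$ put
\[
f(x,y)=\tfrac12\|x\|^2+\tfrac12\|y\|^2+2\re\langle x,y\rangle,
\]
so that
\begin{equation}
\label{eq:identity}
f(x,y)+f(y,z)+f(z,x)=\|x+y+z\|^2.
\end{equation}

\begin{defn}[The 3-partite 3-graphs $H_m(\alpha,\beta)$]
For $\alpha,\beta\in\bbC^m$, take disjoint copies of the three sets
\[
X=(\alpha+\Lambda)\cap\cB,\qquad Y=(\beta+\Lambda)\cap\cB,\qquad Z=(\one-\alpha-\beta+\Lambda)\cap\cB.
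\]
The $3$-graph $H_m(\alpha,\beta)$ has vertex set $X\sqcup Y\sqcup Z$, and $x\in X$, $y\in Y$, $z\in Z$ form an edge if
\begin{equation}
\label{eq:edge}
f(x,y)+f(y,z)+f(z,x)=m.
\end{equation}
\end{defn}

For all $(x,y,z)\in X\times Y\times Z$ we have $x+y+z\in\one+\Lambda$.
By (\ref{eq:identity}) and Proposition~\ref{prop:S}(a), equation (\ref{eq:edge}) is therefore equivalent to $x+y+z\in S$.
After a translation, every link is thus a subgraph of the bipartite graph in which $u$ and $v$ are adjacent when $u+v\in S$.

\begin{prop}
\label{prop:links}
The link of every vertex of $H_m(\alpha,\beta)$ is $C_4$-free.
\end{prop}

\begin{proof}
The edge condition is symmetric, so it is enough to consider $x\in X$.
Suppose that $y,z,y',z'$ is a $4$-cycle in its link, with $y\ne y'$ in $Y$ and $z\ne z'$ in $Z$.
Then the vectors
\[
s_1=x+y+z,\qquad s_2=x+y'+z,\qquad s_3=x+y+z',\qquad s_4=x+y'+z'
\]
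lie in $S$ and satisfy $s_1+s_4=s_2+s_3$, $s_1\ne s_2$ and $s_1\ne s_3$.
This contradicts Proposition~\ref{prop:S}(b).
\end{proof}

Next we count vertices and edges. Set
\begin{equation}
\label{eq:M}
\eta=10^{-5}\qquad\mbox{and}\qquad M=(1+\eta)\,\rho\,\frac{\pi eR}{A}.
\end{equation}
Numerically, $367<M<368$, and so $\log M<5.91$.

\begin{prop}
\label{prop:vertices}
For all $\alpha$ and $\beta$, each part of $H_m(\alpha,\beta)$ has at most $M^m$ vertices.
\end{prop}

\begin{prop}
\label{prop:edges}
For all sufficiently large $m$, there are $\alpha$ and $\beta$ such that
\[
|H_m(\alpha,\beta)|\ge\frac1{54}\,e^{m/200}M^{2m}.
\]
\end{prop}

The factor $e^{m/200}$ is what matters, and it has a simple source.
Each coordinate contributes a factor $\rho$ to the number of choices for $s\in S$.
It costs a factor close to $3/4$ to keep $z=s-x-y$ inside the ball.
The product of these is
\begin{equation}
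\label{eq:gain}
\frac34\cdot\frac3{\sqrt5}=\sqrt{\frac{81}{80}}>1.
\end{equation}
We now give the details.

\subsubsection{Proof of Proposition~\ref{prop:vertices}}

The dual of the planar lattice $3\cE$ is a rotated copy of $\frac2{3\sqrt3}\cE$.
So for every $a\in\bbC$, Poisson summation gives
\[
\sum_{w\in a+3\cE}e^{-|w|^2/R}\le\frac{\pi R}{A}\sum_{v\in\cE}e^{-4\pi^2R|v|^2/27}.
\]
The numbers $|v|^2$ are integers.
If $v=p+q\omega$ has $|v|^2=j\ge1$, then $|q|\le\sqrt{4j/3}$, and each $q$ allows at most two values of $p$.
Hence there are at most $7j$ such $v$.
As $4\pi^2R/27>300$, the last sum is at most $1+\sum_{j\ge1}7je^{-300j}<1+\eta$.

Now let $L$ be any coset of $\Lambda$ in $\bbC^m$.
It is a union of $|\cC|\le\rho^m$ cosets of $(3\cE)^m$.
Since $e^{m-\|x\|^2/R}\ge1$ on $\cB$, we get
\[
|L\cap\cB|\le e^m\sum_{x\in L}e^{-\|x\|^2/R}\le e^m\rho^m\left((1+\eta)\frac{\pi R}{A}\right)^m=M^m,
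\]
as required. \hfill$\Box$

\subsubsection{Proof of Proposition~\ref{prop:edges}}

For $s\in S$, let
\[
\Omega_s=\{(x,y)\in\bbC^m\times\bbC^m:\ x,\ y,\ s-x-y\in\cB\}.
\]
The edges of $H_m(\alpha,\beta)$ with sum $s$ correspond bijectively to the points of $(\alpha+\Lambda)\times(\beta+\Lambda)$ in $\Omega_s$.
Indeed, for any such point, $s-x-y$ lies in $\one-\alpha-\beta+\Lambda$.
Choose $\alpha$ and $\beta$ independently and uniformly from a fundamental domain of $\Lambda$.
Since $\Lambda$ has covolume $A^m/|\cC|$,
\begin{equation}
\label{eq:average}
\mathbb E\,|H_m(\alpha,\beta)|=\frac{|\cC|^2}{A^{2m}}\sum_{s\in S}\vol(\Omega_s).
\end{equation}

\begin{clm}
\label{clm:volume}
Let $Q=R-\frac18$. If $m$ is sufficiently large, then for every $s\in S$,
\[
\vol(\Omega_s)\ge\frac12\left(\frac34\,\pi^2Q^2e^{2-\eta}\right)^m.
\]
\end{clm}

\noindent{\it Proof of Claim~\ref{clm:volume}.}
Let $(\xi_i,\xi_i')$, for $1\le i\le m$, be independent random points of $\bbC^2$ with density
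\[
\frac{4}{3\pi^2Q^2}\exp\left(-\frac{2}{3Q}\big(|u|^2+|v|^2+|u+v|^2\big)\right),\qquad (u,v)\in\bbC^2.
\]
This is the centered complex Gaussian with covariance matrix
$Q\left(\begin{smallmatrix}1&-1/2\\-1/2&1\end{smallmatrix}\right)$.
Put $\xi''=-\xi-\xi'$.
Each of $\xi_i$, $\xi_i'$, $\xi_i''$ has a rotation invariant distribution and mean square modulus $Q$.

Let $x=s/3+\xi$ and $y=s/3+\xi'$, so that $s-x-y=s/3+\xi''$.
All coordinates of $s$ have modulus $1$.
Therefore the variables $|x_i|^2$ are independent, have a common distribution that does not depend on $s$, and have mean $Q+\frac19<R$.
The same holds for the coordinates of $y$ and of $s-x-y$.
By the weak law of large numbers, once $m$ exceeds an absolute constant, the event
\[
(x,y)\in\Omega_s\quad\mbox{and}\quad\|\xi\|^2+\|\xi'\|^2+\|\xi''\|^2\ge3Q\left(1-\frac\eta2\right)m
\]
has probability at least $1/2$.
On this event, the density of $(x,y)$ is at most $\big(\frac4{3\pi^2Q^2}\big)^me^{-(2-\eta)m}$.
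Dividing the probability by this bound proves the claim. \hfill$\blacksquare$

\medskip
We have $|S|=|\cC|\ge\rho^m/3$.
By (\ref{eq:average}) and Claim~\ref{clm:volume}, some choice of $\alpha$ and $\beta$ satisfies
\[
|H_m(\alpha,\beta)|\ge\frac1{54}\left(\frac34\,\rho^3\left(\frac{\pi eQ}{A}\right)^2e^{-\eta}\right)^m=\frac1{54}\,(\gamma M^2)^m,
\qquad\mbox{where }\ \gamma=\frac{3\rho}4\left(\frac QR\right)^2\frac{e^{-\eta}}{(1+\eta)^2}.
\]
Finally, (\ref{eq:gain}) and $Q/R=1-\frac1{2000}$ give
\[
\log\gamma\ge\frac12\log\frac{81}{80}+2\log\left(1-\frac1{2000}\right)-3\eta>0.00621-0.00101-0.00003>\frac1{200}.
\]
This proves the proposition. \hfill$\Box$

\subsection{From the 3-graphs $H_m(\alpha,\beta)$ to graphs}

We now use the shape of equation (\ref{eq:edge}).
Each of its three terms depends on only two vertices and has size $O(m)$.
So we can fix the integer parts of all three terms at a cost that is polynomial in $m$.

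\begin{prop}
\label{prop:graph}
There is a tripartite graph $G$ with parts $X$, $Y$, $Z$ such that
\begin{enumerate}
\item every triangle of $G$ is an edge of $H_m(\alpha,\beta)$, and
\item $G$ has at least $|H_m(\alpha,\beta)|/(6Rm+1)^3$ triangles.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $H_m(\alpha,\beta)$ has an edge.
For $x,y\in\cB$, the Cauchy--Schwarz inequality gives $|f(x,y)|\le3Rm$.
Hence the triple
\[
\big(\lfloor f(x,y)\rfloor,\ \lfloor f(y,z)\rfloor,\ \lfloor f(z,x)\rfloor\big)
\]
takes at most $(6Rm+1)^3$ values on the edges of $H_m(\alpha,\beta)$.
Let $(j_1,j_2,j_3)$ be a most frequent value.
By (\ref{eq:edge}), $j_1+j_2+j_3\le m$.

For $x\in X$, $y\in Y$ and $z\in Z$, join $x$ to $y$ if $\lfloor f(x,y)\rfloor=j_1$, join $y$ to $z$ if $\lfloor f(y,z)\rfloor=j_2$, and join $z$ to $x$ if $\lfloor f(z,x)\rfloor=j_3$.
The resulting graph $G$ has the second property by the choice of $(j_1,j_2,j_3)$.
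If $xyz$ is any triangle of $G$, then (\ref{eq:identity}) shows that
\[
\|x+y+z\|^2<(j_1+1)+(j_2+1)+(j_3+1)\le m+3.
\]
As $x+y+z\in\one+\Lambda$, Proposition~\ref{prop:S}(a) forces $x+y+z\in S$.
This is the first property.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n$ be large, and let $m$ be the largest integer with $3M^m\le n$.
Take $\alpha$ and $\beta$ from Proposition~\ref{prop:edges}, and $G$ from Proposition~\ref{prop:graph}.
There are three things to verify.
\begin{enumerate}
\item By Proposition~\ref{prop:vertices}, $G$ has at most $n$ vertices. We add isolated vertices until it has exactly $n$.

\item A copy of $K_{1,2,2}$ in $G$ consists of a vertex $v$ and a $4$-cycle in its neighborhood.
Its four triangles would be edges of $H_m(\alpha,\beta)$, so the link of $v$ would contain a $C_4$.
By Proposition~\ref{prop:links}, $G$ is $K_{1,2,2}$-free.

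\item Since $\log M<5.91$, we have $e^{1/200}>M^{1/1182}$.
Also $M^m>n/(3M)$ and $m\le\log n$.
So the number of triangles in $G$ is at least
\[
\frac{e^{m/200}M^{2m}}{54\,(6Rm+1)^3}=\Omega\left(\frac{n^{2+1/1182}}{(\log n)^3}\right),
\]
which exceeds $n^{2+1/1200}$ when $n$ is large. \qedhere
\end{enumerate}
\end{proof}

The margin in (\ref{eq:gain}) is small, and adjusting $R$ and $Q$ does not substantially improve the exponent.
Our argument also says nothing about longer cycles in the links.
In view of Theorem~\ref{thm:hyper}, we ask the following.

\begin{prob}
\label{prob:exponent}
Is $\ex(n,K_3,K_{1,2,2})=O(n^{5/2-\varepsilon})$ for some $\varepsilon>0$?
Is $\ex(n,K_3,\widehat C_6)=\Omega(n^{2+\varepsilon})$ for some $\varepsilon>0$?
\end{prob}

\section{Cliques in $k$-graphs for $k\ge4$}

In Section 2 we had to design an equation that was both a sum of terms in two vertices and the minimum of a positive definite form.
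For $k\ge4$ the second requirement comes almost for free, because each term in the square of such a sum involves at most four vertices.
We can therefore start from an $r$-partite version of the equations in~\cite{Muk}.

\begin{defn}[The $r$-partite $r$-graphs $H_r(g)$]
Let $\Gamma$ be a finite abelian group, let $W_1,\ldots,W_r$ be sets of the same size $w$, and let $g$ be a function from $\bigcup_{i<j}W_i\times W_j$ to $\Gamma$.
The parts of $H_r(g)$ are disjoint copies $V_i$ of $W_i\times\Gamma$.
Vertices $(x_i,t_i)\in V_i$, for $1\le i\le r$, form an edge if
\begin{equation}
\label{eq:Hr}
\sum_{i=1}^rt_i-\sum_{i<j}g(x_i,x_j)=0.
\end{equation}
For $i<j$, let $B_{ij}(g)$ be the bipartite graph between $V_i$ and $V_j$ defined by $t_i+t_j=g(x_i,x_j)$.
\end{defn}

Each part has $N=w|\Gamma|$ vertices, and $|H_r(g)|=N^r/|\Gamma|$.

\begin{prop}
\label{prop:rlinks}
Let $i<j$, and let $U$ contain one vertex from each part other than $V_i$ and $V_j$.
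Then the link of $U$ in $H_r(g)$, as a graph on $V_i\sqcup V_j$, is isomorphic to $B_{ij}(g)$.
\end{prop}

\begin{proof}
Once $U$ is fixed, (\ref{eq:Hr}) takes the form $t_i+t_j=g(x_i,x_j)+\varphi(x_i)+\psi(x_j)$ for some functions $\varphi$ and $\psi$.
The maps $(x_i,t_i)\mapsto(x_i,t_i-\varphi(x_i))$ and $(x_j,t_j)\mapsto(x_j,t_j-\psi(x_j))$ give the isomorphism.
\end{proof}

The next statement takes the place of Proposition~\ref{prop:graph}.
Its proof uses digit expansions in the manner of Behrend~\cite{Beh}.

\begin{prop}
\label{prop:shadow}
Fix $r>k\ge4$ and $d\ge1$.
Suppose that $\Gamma$ is a product of $d$ cyclic groups, each of order at most $n$.
Then there is $H'\subseteq H_r(g)$ with $|H'|\ge e^{-O(\sqrt{\log n})}|H_r(g)|$ such that the vertex set of every $K_r^{(k)}$ in $\partial_kH'$ is an edge of $H_r(g)$.
\end{prop}

\subsection{Proof of Proposition~\ref{prop:shadow}}

Let $D=\lceil\sqrt{\log n}\rceil$ and $b=\lceil e^{\sqrt{\log n}}\rceil$, so that $b^D\ge n$.
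Represent the elements of each cyclic factor $\bbZ_q$ of $\Gamma$ by $0,\ldots,q-1$, and write them in base $b$ with $D$ digits.
This defines a map $\delta:\Gamma\to\{0,\ldots,b-1\}^{dD}$.
Evaluating the digit strings and reducing modulo the orders of the factors gives a group homomorphism $\pi:\bbZ^{dD}\to\Gamma$ with $\pi(\delta(t))=t$ for all $t$.

The left side of (\ref{eq:Hr}) is a sum of $P=r+\binom r2$ terms, namely the $t_i$ and the $-g(x_i,x_j)$.
For $v\in V_1\times\cdots\times V_r$, let $F_1(v),\ldots,F_P(v)$ be the images of these terms under $\delta$, and put $F(v)=\sum_aF_a(v)$.
Each $F_a$ depends on at most two vertices of $v$, and $v$ is an edge if and only if $\pi(F(v))=0$.

\begin{clm}
\label{clm:carry}
The function $F$ takes at most $P^{d(D+1)}$ values on the edges of $H_r(g)$.
\end{clm}

\noindent{\it Proof of Claim~\ref{clm:carry}.}
Let $v$ be an edge, and let $\sigma_0,\ldots,\sigma_{D-1}$ be the coordinates of $F(v)$ that belong to a factor $\bbZ_q$.
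The integer $\sum_i\sigma_ib^i$ is a multiple of $q$ in $[0,Pq)$, so it has at most $P$ possible values.
Given this integer and $\sigma_0,\ldots,\sigma_{i-1}$, we know $\sigma_i$ modulo $b$.
As $0\le\sigma_i<Pb$, there are at most $P$ choices for $\sigma_i$.
Multiplying over all digits and factors proves the claim. \hfill$\blacksquare$

\medskip
Let $\sigma$ be a most frequent value of $F$ on the edges; then $\pi(\sigma)=0$.
Define the \emph{type} of $v\in V_1\times\cdots\times V_r$ to be the list of the $P^2+P$ integers
\[
\langle F_a(v),F_{a'}(v)\rangle\quad\mbox{and}\quad\langle F_a(v),\sigma\rangle\qquad(1\le a,a'\le P).
\]
All of them lie in $[0,dDPb^2]$, and each depends on at most four vertices of $v$.
Among the edges with $F(v)=\sigma$, let $H'$ consist of those of a most frequent type. Then
\[
|H'|\ge P^{-d(D+1)}\,(dDPb^2+1)^{-(P^2+P)}\,|H_r(g)|=e^{-O(\sqrt{\log n})}\,|H_r(g)|.
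\]

Now let $v$ be the vertex set of a $K_r^{(k)}$ in $\partial_kH'$.
Any two of its vertices lie in a common edge of $H'$, so $v$ has one vertex in each part.
Since $k\ge4$, any four of its vertices also lie in a common edge of $H'$.
Comparing entry by entry, we see that $v$ has the same type as the edges of $H'$.
The type determines
\[
\|F(v)-\sigma\|^2=\sum_{a,a'}\langle F_a(v),F_{a'}(v)\rangle-2\sum_a\langle F_a(v),\sigma\rangle+\|\sigma\|^2,
\]
and this quantity vanishes on $H'$.
Thus $F(v)=\sigma$ and $\pi(F(v))=0$, which means that $v$ is an edge of $H_r(g)$. \hfill$\Box$

\subsection{Proof of Theorem~\ref{thm:hyper}}

We need two classical constructions, due to Wenger~\cite{Wen} and to Alon, R\'onyai and Szab\'o~\cite{ARS} respectively.
The first is stated in the coordinates used in~\cite{Muk}.

\begin{lemma}
\label{lem:classical}
Let $p$ be an odd prime.

(a) Let $\ell\in\{2,3,5\}$. Take two copies of $\bbF_p\times\bbF_p^{\ell-1}$, and join $(x,u)$ in the first to $(x',u')$ in the second if $u+u'=(xx',x(x')^2,\ldots,x(x')^{\ell-1})$. This graph is $C_{2\ell}$-free.

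(b) Let $s\ge3$, and let $\mathrm{N}:\bbF_{p^{s-1}}\to\bbF_p$ be the norm. On $\bbF_{p^{s-1}}\times\bbF_p^*$, join distinct vertices $(x,u)$ and $(x',u')$ if $uu'=\mathrm N(x+x')$. This graph is $K_{s,(s-1)!+1}$-free.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:hyper}]
Since $K_{2,t}$ contains $C_4$ for $t\ge2$, and both graphs have Tur\'an number $\Theta(n^{3/2})$, the case $s=2$ follows from the case $G=C_4$.
Otherwise we choose $\Gamma$, the sets $W_i$ and the function $g$ as follows, for a large prime $p$.
\begin{itemize}
\item {\bf Case 1:} $G=C_{2\ell}$ with $\ell\in\{2,3,5\}$.
Take $W_i=\bbF_p$, $\Gamma=\bbF_p^{\ell-1}$ and $g(x,x')=(xx',\ldots,x(x')^{\ell-1})$.
Then $N=p^\ell$ and $|H_r(g)|=N^{r-1+1/\ell}$.

\item {\bf Case 2:} $G=K_{s,t}$ with $s\ge3$.
Let $W\subseteq\bbF_{p^{s-1}}^*$ contain exactly one element of each pair $\{x,-x\}$, and let $W_1,\ldots,W_r$ be disjoint subsets of $W$ of size $\lfloor|W|/r\rfloor$.
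Take $\Gamma$ to be the cyclic group $\bbF_p^*$, and $g(x,x')=\mathrm N(x+x')$, which is nonzero on $W\times W$.
Then $N=\Theta(p^s)$ and $|H_r(g)|=\Theta(N^{r-1/s})$.
\end{itemize}
In both cases every $B_{ij}(g)$ is $G$-free by Lemma~\ref{lem:classical}.
By Bertrand's postulate we can choose $p$ so that $rN\le n$ and $N=\Omega(n)$.
The upper bounds on $\ex_2(n,G)$ quoted after (\ref{eq:upper}) then give $|H_r(g)|=\Omega(n^{r-2}\,\ex_2(n,G))$.

Take $H'$ from Proposition~\ref{prop:shadow}.
Each edge of $H'$ spans a $K_r^{(k)}$ in $\partial_kH'$, so $\partial_kH'$ has the required number of cliques.

Suppose that $\partial_kH'$ contains a copy of $\partial_k\widetilde G_r$, and let $U$ be the set of $r-2$ added vertices in this copy.
For each edge $e$ of the corresponding copy of $G$, the set $U\cup e$ spans a $K_r^{(k)}$, and so it is an edge of $H_r(g)$.
Hence $U$ meets $r-2$ different parts and its link in $H_r(g)$ contains $G$.
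By Proposition~\ref{prop:rlinks}, some $B_{ij}(g)$ contains $G$, which is impossible.
This proves the lower bound, and the last assertion of the theorem follows from it and (\ref{eq:upper}).
\end{proof}

\end{document}
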